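\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On the number of zero group velocity points of Lamb waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which dispersion curves of a free isotropic elastic plate have a point of zero group velocity, for every Poisson ratio $0<\nu<\frac12$. Each curve has at most one such point with positive wave number. It is a nondegenerate minimum, and it exists precisely when an explicit inequality between two cutoff frequencies holds. If the ratio $\kappa$ of the bulk wave speeds satisfies
$$\kappa<\left(128\sqrt2/\pi^2\right)^{1/3},$$
that is $\nu<0.416...$, then the plate has infinitely many such points unless $\kappa$ is a quotient of two odd integers. The constant is best possible.
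\end{abstract}

\maketitle

\section{Introduction}
Standard facts about elastic waves are taken from \cite{ach}. We choose units in which the plate is the layer $|z|\le1$ and the shear wave speed is one. The dilatational speed is $\kappa$, where $\kappa^2=\frac{2-2\nu}{1-2\nu}$. Throughout we assume $0<\nu<\frac12$, that is $\kappa>\sqrt2$.

The frequency $\omega$ and the wave number $k$ of a wave guided by the plate satisfy the equation of Rayleigh and Lamb \cite{ray,lamb},
\begin{equation}\label{RL}
\frac{\tan q}{\tan p}=-\left(\frac{4k^2pq}{(q^2-k^2)^2}\right)^{\pm1},\qquad p^2=\frac{\omega^2}{\kappa^2}-k^2,\quad q^2=\omega^2-k^2,
\end{equation}
with the upper sign for symmetric and the lower sign for antisymmetric waves. The solutions form infinitely many \emph{branches} $\omega(k)$, and $\omega(0)$ is called the \emph{cutoff} of a branch. A \emph{zero group velocity (ZGV) point} is a point of a branch with $k>0$ and $\omega'(k)=0$.

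Tolstoy and Usdin \cite{tol} found that a branch need not be monotone. The resulting ZGV points produce sharp local resonances, which are used to measure the thickness and elastic constants of plates \cite{pra}. The question of how many there are, and on which branches, was considered in \cite{pra} and is the subject of Kausel's paper \cite{kau}.

The main analytic tool so far has been Mindlin's expansion at the cutoffs \cite{min} (see also \cite{shu}). It shows which branches decrease near $k=0$, and so gives a sufficient condition for a ZGV point. It cannot exclude further critical points on these branches, or pairs of critical points on the others. As far as we know, only numerical evidence has been available for this. The difficulty is real, since in an anisotropic plate one branch may have several ZGV points \cite{hus}.

We prove that an isotropic branch has at most one. More precisely, the ZGV points are in bijection with the pairs of positive integers $M,N$ of opposite parity such that
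\begin{equation}\label{window}
-\frac2\pi\arctan\frac{16}{\pi\kappa^3M}<\kappa M-N<\frac{2\kappa}\pi\arctan\frac{16}{\pi\kappa N}\,.
\end{equation}
Thus their total number depends on the arithmetic nature of $\kappa$. We decide when it is infinite for all $\nu<0.416...$, and find its asymptotics for almost every $\nu$.

Section \ref{secprel} contains the reduction of the problem to algebraic inequalities. In section \ref{secmon} we exclude ZGV points with phase velocity below $\sqrt2$. In section \ref{secosc} we show that all the others are minima. Criterion (\ref{window}) is proved in section \ref{seccut}, and its solutions are counted in section \ref{seccount}.

\section{Preliminaries}\label{secprel}
We use the notation
$$s=k^2,\quad\lambda=\omega^2,\quad P=\kappa^{-2}\lambda-s,\quad Q=\lambda-s,\quad d=\lambda-2s .$$
For $\lambda>0$ we have $P<Q$ and, since $\kappa^2>2$,
\begin{equation}\label{Pd}
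P<d/2 .
\end{equation}

For a displacement $(u(z)\sin kx,\,w(z)\cos kx)$ the admissible values of $\lambda$ are the eigenvalues of the form
$$\int_{-1}^1\left(\kappa^2(ku+w')^2-4kuw'+(u'-kw)^2\right)dz$$
in $L^2$. In the symmetric class $u$ is even and $w$ is odd, and in the antisymmetric class the parities are reversed. The branches are the eigenvalues of one class, in increasing order. They are continuous for $k\ge0$ and positive for $k>0$. By Korn's inequality they tend to infinity with $k$.

For $\lambda>0$ the solutions of the equations of motion are $u=-k\phi-\psi'$, $w=\phi'+k\psi$, where $\phi''=-P\phi$, $\psi''=-Q\psi$, and $\phi,\psi$ have the parities of $u,w$. The faces are free when
$$2k\phi'(1)=d\psi(1),\qquad 2k\psi'(1)=d\phi(1).$$
A double eigenvalue with $k>0$ would require $d=0$ and $\phi'(1)=0$ with $\phi\not\equiv0$. This is impossible, since then $P<0$. Hence the branches of one class do not meet for $s>0$, and are analytic there.

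Put
$$T(z)=\sqrt z\tan\sqrt z,\qquad C(z)=-\sqrt z\cot\sqrt z .$$
Let $U=T(P)$, $V=C(Q)$ in the symmetric class, and $U=C(P)$, $V=T(Q)$ in the antisymmetric one. Primes on $U$ and $V$ refer to their own arguments. The boundary conditions give (\ref{RL}) in the form
\begin{equation}\label{disp}
4sUV=d^2 .
\end{equation}
Both $T$ and $C$ are negative for $z<0$, have positive derivative on the real axis away from their poles, and satisfy the same Riccati equation
\begin{equation}\label{ric}
2zR'=R^2+R+z .
\end{equation}
We use (\ref{ric}) to eliminate all derivatives at a critical point. This way of reducing a question about an extremum to a polynomial inequality is familiar for Bessel functions, see e.g. \cite{kra}.

\begin{lemma}\label{lemcrit}
At a ZGV point $d\ne0$, the numbers $U,V$ are finite and have the sign of $d$, and
\begin{equation}\label{crit}
U'V+UV'=\frac{\lambda^2}{4s^2}-1 .
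\end{equation}
\end{lemma}
\begin{proof}
At a ZGV point the partial $s$-derivative of any smooth relation satisfied by the branch vanishes. If $U$ has a pole, the boundary conditions give $V=0$. Nearby the branch satisfies $4sV-d^2/U=0$, and the $s$-derivative of the left side is $-4sV'-d^2/(2P)<0$. A pole of $V$ is excluded in the same way.

Now (\ref{crit}) follows by differentiating (\ref{disp}). If $d=0$, then $U<0$ by (\ref{Pd}), so $V=0$, contradicting (\ref{crit}). Therefore $UV>0$, and (\ref{crit}) determines the sign.
\end{proof}

\begin{lemma}\label{lemT}
Let $z<0$ and $t=-T(z)$. Then
\begin{equation}\label{Tb}
\frac1{\max\{1+t,\,2t\}}\le T'(z)\le1 .
\end{equation}
Consequently,
\begin{equation}\label{Tc}
T'+\tfrac13t>0.816,\qquad \tfrac12T'+\tfrac13t>0.483,\qquad T'+\tfrac25t>0.864 .
\end{equation}
\end{lemma}
\begin{proof}
For $z=-p^2$ we have $t=p\tanh p$ and $T'=\frac12+\frac{t(1-t)}{2p^2}$. Since $p^2/t-t=2p/\sinh2p$, we have $\max\{t,t^2\}\le p^2\le t+t^2$, which gives (\ref{Tb}). Hence, for $a,b>0$,
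$$aT'+bt\ge\min\{2\sqrt{ab}-b,\ \sqrt{2ab}\,\},$$
and (\ref{Tc}) follows.
\end{proof}

\section{Monotonicity Region}\label{secmon}
\begin{lemma}\label{lemmon}
There is no ZGV point with $d<0$.
\end{lemma}
\begin{proof}
Suppose there is one. Put $t=-U>0$, $v=-V>0$ and $\e=1-\frac{\lambda}{2s}\in(0,1)$. In this proof $p=\sqrt{-P}$ and $q=\sqrt{|Q|}$. By (\ref{Pd}), (\ref{disp}) and (\ref{crit}),
$$p^2>s\e,\qquad Q=s(1-2\e),\qquad tv=s\e^2,$$
\begin{equation}\label{f}
f:=U'v+V't=2\e-\e^2 .
\end{equation}
In particular,
\begin{equation}\label{amgm}
f^2\ge4U'V's\e^2 .
\end{equation}
For $Q>0$ equation (\ref{ric}) also gives $V'\ge\frac12-\frac1{8Q}$. The condition $V<0$ leaves five cases.

\noindent{\it Case 1: antisymmetric class, $Q<0$.}
The function $g(p)=p\coth p$ is increasing and convex, and $t=g(p)$, $U'=g'(p)/(2p)$. Differentiating $T(z)C(z)=-z$ at $z=Q$ gives $vg'(q)/(2q)+V'g(q)=1$. Since $p>q$ and $V'\ge v/(2q^2)$,
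$$f\ge1+g'(q)(p-q)\left(V'-\frac v{2pq}\right)\ge1,$$
contrary to (\ref{f}).

\noindent{\it Case 2: antisymmetric class, $Q>\pi^2/4$.}
Here $V'>0.449$ and $t^2>p^2>Q\e/(1-2\e)$, so $f^2>0.49\,\e/(1-2\e)$. But $\e(1-2\e)(2-\e)^2<0.44$ on $(0,\frac12)$, as one sees by treating $\e\le\frac18$ and $\e\ge\frac18$ separately.

\noindent{\it Case 3: symmetric class, $Q>\pi^2$.}
Here $V'>0.48$ and $f<\frac34$. Hence $t<2$, and $U'\ge\frac14$ by (\ref{Tb}). As $s>\pi^2$, inequality (\ref{amgm}) gives $f>2\e$, which is false.

\noindent{\it Case 4: symmetric class, $0<Q<\pi^2/4$.}
The series $E=1-v=\sum_{j\ge1}c_jQ^j$ has positive coefficients, and (\ref{ric}) reads $E^2=\sum_{j\ge2}(2j+1)c_jQ^j$. Comparing coefficients, we get
$$QV'\ge E+E^2/5 .$$
Then $V'=\frac12-\frac{vE}{2Q}\ge\frac12-\frac12vV'$, so $V'\ge\frac1{2+v}>\frac13$. Put
$$X=U'E=U'+V't-f .$$
Since $X\le E$, inequality (\ref{amgm}) yields
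\begin{equation}\label{X}
X+\frac{X^2}5\le U'V'Q\le(1-2\e)\left(1-\frac\e2\right)^2=1-3\e+\frac94\e^2-\frac12\e^3 .
\end{equation}
Adding $f$ and using (\ref{Tc}), we find $0.816<1-\e+\frac54\e^2-\frac12\e^3$. The right side decreases on $(0,\frac12)$, so $\e<0.28$ and $f<0.482$.

The second inequality of (\ref{Tc}) now forces $v<\frac12$. Thus $V'>\frac25$, and the third gives $X>0.864-2\e+\e^2$. Using $X^2\ge1.728X-0.864^2$, we obtain
$$X+X^2/5>1-2.7\e+1.3\e^2 .$$
For $\e<0.28$ this contradicts (\ref{X}).

\noindent{\it Case 5: symmetric class, $Q\le0$.}
Now $t=p\tanh p$, $v=q\coth q\ge1$ and $tv\ge pq$. Hence $\e^3\ge2\e-1$, so $\e<0.619$ and $f<0.855$. Further,
$$p\coth p=p^2/t>v/\e>1.6,$$
which implies $\tanh^2p>\frac34$. Therefore $x:=t/v>\frac3{4\e}>1.2$, and $U'v\ge\frac1{2x}$ by (\ref{Tb}).

For $h=\tanh q$ we have $h^2=x(2\e-1)/\e^2$ and
$$V'v=\frac{h-(1-h^2)\operatorname{artanh}h}{2h^3}=\sum_{j\ge0}\frac{h^{2j}}{(2j+1)(2j+3)}\ge\frac13+\frac{h^2}{15}\,.$$
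Thus
$$f\ge\frac1{2x}+\frac x3+\frac{x^2(2\e-1)}{15\e^2}>0.816+0.096\,\frac{2\e-1}{\e^2}\,.$$
By (\ref{f}) this gives first $\e>0.57$, and then $f>0.857$, a contradiction.
\end{proof}

\section{Oscillatory Region}\label{secosc}
Consider a ZGV point with $d>0$. Then $U,V>0$, so $p=\sqrt P$ and $q=\sqrt Q$ are real and positive. Put $r=d/s$ and
$$m=\frac d{2P},\quad x_1=mU,\quad y_1=\frac d{2U},\qquad \mu=\frac d{2Q},\quad x_2=\mu V,\quad y_2=\frac d{2V}\,.$$
All these numbers are positive. From (\ref{Pd}) and (\ref{disp}),
\begin{equation}\label{rel}
m>1,\quad \mu=\frac r{2(1+r)},\quad y_1y_2=s=\frac Q{1+r},\quad x_1=\frac{rmy_2}2,\quad x_2=\frac{r\mu y_1}2 .
\end{equation}
By (\ref{ric}),
$$a_1:=d\,U'/U=x_1+y_1+m,\qquad a_2:=d\,V'/V=x_2+y_2+\mu,$$
and (\ref{crit}) becomes
\begin{equation}\label{sum}
a_1+a_2=4+r .
\end{equation}

\begin{lemma}\label{lemH}
At this point $\lambda''(s)$ has the sign of
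$$H=2y_1(x_1+y_1)+2y_2(x_2+y_2)+3ma_1+3\mu a_2+2a_1a_2-8r-24 .$$
\end{lemma}
\begin{proof}
The branch satisfies $G(\lambda,s):=\frac1{UV}-\frac{4s}{d^2}=0$. At the point in question $G_s=0$ and $G_{ss}+G_\lambda\lambda''=0$. By (\ref{ric}),
$$UV(\lambda G_\lambda+sG_s)=1-\frac{PU'}U-\frac{QV'}V<0,$$
so $G_\lambda<0$. Next,
$$UV\,G_{ss}=U\left(\frac1U\right)''+V\left(\frac1V\right)''+\frac{2U'V'}{UV}-\frac8{sd}-\frac{24}{d^2}\,.$$
Differentiating (\ref{ric}) gives $2PU''=(2U-1)U'+1$. Hence
$$d^2\,U(1/U)''=2y_1(x_1+y_1)+3ma_1,$$
and similarly for $V$. Thus $H=d^2\,UV\,G_{ss}$.
\end{proof}

The conditions $U,V>0$ and $p<q$ leave two possibilities. Either $q>\pi$, or the class is symmetric and $p<\frac\pi2<q<\pi$.

\begin{lemma}\label{lemhigh}
If $q>\pi$, then $H>0$.
\end{lemma}
\begin{proof}
Let
$$z_1=y_1+x_2=\left(1+\frac{r\mu}2\right)y_1,\qquad z_2=y_2+x_1=\left(1+\frac{rm}2\right)y_2,$$
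and $\sigma=m+\mu$, so that $z_1+z_2=4+r-\sigma$. Expanding $H$ and discarding $m(x_1+y_1)+\mu(x_2+y_2)+(m-\mu)^2$, we get
$$H\ge2y_1z_1+2y_2z_2+2z_1z_2+2\sigma(4+r)-8r-24 .$$
Since $y_iz_i\ge2\sqrt2\,z_i-2z_i/y_i$, it follows that
$$H\ge2z_1z_2-(8-4\sqrt2)(4+r-\sigma).$$
On the other hand, (\ref{rel}) gives
$$2z_1z_2>\frac{Q(2+r)^3}{4(1+r)^2}>\frac{\pi^2}4(4+r),$$
and $\pi^2/4>8-4\sqrt2$.
\end{proof}

The remaining case needs finer estimates.

\begin{lemma}\label{lemlow}
If the class is symmetric and $p<\frac\pi2<q<\pi$, then $H>0$.
\end{lemma}
\begin{proof}
We have $Q>2.4$, and $p\cot p\le1-p^2/3$ gives
\begin{equation}\label{my}
m-y_1\ge d/6=\mu Q/3 .
\end{equation}
Put
$$\delta=4-m-y_1-y_2,\qquad D=\left(2-\frac\delta2-y_2\right)^2,\qquad \rho=1-2\mu=\frac1{1+r}\,.$$
By (\ref{sum}),
\begin{equation}\label{xx}
x_1+x_2+\mu=r+\delta .
\end{equation}
Using this relation, we can rewrite $H$ as
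\begin{equation}\label{H2}
\begin{split}
H={}&-\delta\left(4+2r+\frac\delta2\right)+2D+m(m-y_1)\\
&+x_1(m+2\mu+2x_2)+\mu(y_2+3\mu+3x_2).
\end{split}
\end{equation}
As $\delta>-r$, this is positive if $\delta\le0$. So let $\delta>0$.

\noindent{\it An upper bound for $\delta$.}
By (\ref{rel}), equation (\ref{xx}) means
\begin{equation}\label{prod}
my_2=1+\mu(2-y_1)+2\delta/r .
\end{equation}
Since $y_1<m$, we have $y_1<2$. Hence $my_2>1$ and $y_2>\frac14$. Also $y_2>\mu$, for otherwise $my_2<\mu(4-y_1)<1+\mu(2-y_1)$.

Substituting (\ref{prod}) into $D=(2-\frac\delta2)^2-(m+y_1)y_2$ gives
\begin{equation}\label{del}
\frac\delta\mu=3-2\mu+\frac{\delta^2}4-D-y_1(y_2-\mu).
\end{equation}
In particular $\delta<1+\delta^2/8$. As $\delta<4$, this means $\delta<4-2\sqrt2$. We claim that
\begin{equation}\label{claim}
D+y_1(y_2-\mu)\ge2.4\,\rho\left(1-\tfrac34\mu\right).
\end{equation}
Indeed, $y_1(y_2-\mu)\ge2.4\rho(1-\mu/y_2)$, which suffices if $y_2\ge\frac43$. Otherwise $D>(\sqrt2-y_2)^2$. Since $\rho\mu\le\frac18$, it is then enough to know that
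$$y(\sqrt2-y)^2\ge0.225\left(\tfrac43-y\right),\qquad\tfrac14\le y\le\tfrac43 .$$
For $y\le1$ this follows from $y(\sqrt2-y)>0.29$. For $y\ge1$ it follows from $(\sqrt2-y)^2\ge4(\sqrt2-\frac43)(\frac43-y)$.

By (\ref{del}) and (\ref{claim}),
$$\delta/\mu\le0.6+4.6\mu-3.6\mu^2+\delta^2/4 .$$
The right side is at most $2+0.15\,\delta/\mu$. Therefore $\delta<2.36\mu$, whence $\delta^2/4<1.4\mu^2$ and
\begin{equation}\label{del2}
\delta/\mu<0.6+4.6\mu-2.2\mu^2 .
\end{equation}

\noindent{\it A lower bound for $H$.}
In (\ref{H2}) replace $x_1(m+2\mu)$ by the smaller number $x_1(1+2\mu)$, and express this $x_1$ from (\ref{xx}). We obtain
\begin{align*}
H\ge{}&-\delta\left(3+2r-2\mu+\frac\delta2\right)+r(1+2\mu)-\mu+\mu^2\\
&+\big[2D+\mu y_2\big]+\big[m(m-y_1)+x_2(2x_1+\mu-1)\big].
\end{align*}
Completing the square shows that the first bracket is at least $\mu(2-\frac\delta2)-\frac{\mu^2}8$. In the second we use (\ref{my}), $x_2=\mu^2Q/y_2$ and $1/y_2<m$. It is at least
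$$m\mu Q\left(\tfrac13+\mu(r+\mu-1)\right)\ge2.4\mu\left(\tfrac13+\mu(r+\mu-1)\right),$$
the last factor being positive.

Finally we use $\delta/2<1.2\mu$, $\rho r=2\mu$ and (\ref{del2}):
\begin{align*}
\frac{\rho H}\mu&\ge3.8-1.125\mu+10.25\mu^2-4.8\mu^3\\
&\qquad-(0.6+4.6\mu-2.2\mu^2)(3-2.3\mu+0.6\mu^2)\\
&=2-13.545\mu+27.07\mu^2-12.62\mu^3+1.32\mu^4\\
&\ge(1-3\mu)^2(2.07-1.4\mu)+0.275\mu-0.07 .
\end{align*}
In the last line the first term exceeds $0.07$ for $\mu\le0.26$, and the second does for $\mu\ge0.26$. Hence $H>0$.
\end{proof}

\begin{theorem}\label{thmain}
Let $0<\nu<\frac12$. Each branch has at most one ZGV point. At such a point $\omega''(k)>0$ and $\omega>\kappa k$. A branch has a ZGV point if and only if it decreases for small $k>0$. On every other branch $\omega'(k)>0$ for all $k>0$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lemcrit} and \ref{lemmon}--\ref{lemlow}, every ZGV point has $P>0$ and $\lambda''(s)>0$. Between two such points there would be a maximum, which is impossible. The rest follows because $\omega(k)\to\infty$.
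\end{proof}

\section{Cutoff frequencies}\label{seccut}
The two branches with cutoff zero are increasing, by Theorem \ref{thmain}. The positive cutoffs are the poles of $V$ and $U$ at $s=0$, that is
$$\omega=\frac{\pi N}2\qquad\text{and}\qquad\omega=\frac{\pi\kappa M}2 .$$
Here $N$ is even and $M$ is odd in the symmetric class, and the reverse holds in the antisymmetric class. The first order expansions in the next proof are due to Mindlin \cite{min}.

\begin{theorem}\label{thcrit}
The ZGV points are in bijection with the pairs of positive integers $(M,N)$, with $M+N$ odd, satisfying (\ref{window}). The point corresponding to $(M,N)$ lies on the branch of the appropriate class with cutoff $\frac\pi2\min\{\kappa M,N\}$. If $\kappa M=N$, it lies on the lower of the two such branches.
\end{theorem}
\begin{proof}
By (\ref{ric}), at a pole $z$ of $R$ we have $(1/R)'=-\frac1{2z}$ and $(1/R)''=\frac3{4z^2}$.

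Let $\lambda_0$ be a pole of both $U$ and $V$. Near $(\lambda_0,0)$ equation (\ref{disp}) takes the form
$$(\lambda-\lambda_0-\kappa^2s)(\lambda-\lambda_0-s)=16s\,(1+o(1)),$$
with an analytic last factor. The two branches are $\lambda=\lambda_0\pm4k+O(k^2)$, and only the lower one decreases.

At a simple cutoff we apply the implicit function theorem to $1/V-4sU/d^2=0$ or to $1/U-4sV/d^2=0$. This gives
$$\lambda'(0)=1-\frac{8U}{\lambda_0}\ \text{ at a pole of }V,\qquad\lambda'(0)=\kappa^2-\frac{8V}{\lambda_0}\ \text{ at a pole of }U .$$
For any $M,N$ of the parities belonging to the class, $U=p\cot(\frac{\pi M}2-p)$ and $V=q\cot(\frac{\pi N}2-q)$. Hence the first slope is negative exactly when (\ref{window}) holds for some $M$ with $\kappa M>N$. The second is negative exactly when it holds for some $N>\kappa M$. In each case this integer is unique.

It remains to consider $\lambda'(0)=0$. The $\lambda$-derivatives of both equations are negative, so $\lambda''(0)$ has the sign of the second $s$-derivative. We multiply the latter by $\lambda_0^2$. At a pole of $V$ the result is $\frac34-4+8U'$, which is positive because $U>0$ implies $U'>\frac12$. At a pole of $U$ we have $V=\kappa^2\lambda_0/8$ and $\lambda_0>4$, and the result is
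$$\frac34\kappa^4-4\kappa^2+8V'=\left(\frac34+\frac{\lambda_0}{16}\right)\kappa^4-\frac72\kappa^2+4>0 .$$
So such a branch increases. Now apply Theorem \ref{thmain}.
\end{proof}

\section{Counting the points}\label{seccount}
For an integer vector $e=(M,N)$ put $\Theta(e)=M(\kappa M-N)$, and call $e$ \emph{odd} if $M+N$ is odd. Note that $\Theta(-e)=\Theta(e)$. As $M\to\infty$, condition (\ref{window}) becomes
\begin{equation}\label{AB}
-B+o(1)<\Theta(e)<A+o(1),\qquad A=\frac{32}{\pi^2\kappa},\quad B=\frac{32}{\pi^2\kappa^3}\,.
\end{equation}
This is an asymmetric approximation problem of Segre's type \cite{seg}, with a parity restriction. We treat it by continued fractions with even partial quotients (see \cite{kl}).

Let $\kappa$ be irrational. Put $\xi_0=\kappa$ and $\xi_n=2b_n-1/\xi_{n+1}$, where $2b_n$ is the even integer nearest to $\xi_n$. For $n\ge1$ we have $|\xi_n|>1$ and $b_n\ne0$. The $b_n$ are not eventually all $1$, since then the positive numbers $1/(\xi_n-1)$ would drop by one at each step. Likewise they are not eventually all $-1$.

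Define odd vectors $e_n=(M_n,N_n)$ by
$$e_{-1}=(0,1),\qquad e_0=(1,2b_0),\qquad e_n=2b_ne_{n-1}-e_{n-2},$$
and let $\eta_n=M_{n-2}/M_{n-1}$. Then $\eta_{n+1}=1/(2b_n-\eta_n)$, $|\eta_n|<1$ and $|M_n|\to\infty$. Consecutive vectors form a basis of $\mathbb Z^2$. By induction,
$$\kappa M_{n-2}-N_{n-2}=\xi_n(\kappa M_{n-1}-N_{n-1}),$$
and therefore
\begin{equation}\label{Theta}
\Theta(ie_{n-1}-je_{n-2})=-\frac{(i-j\xi_n)(i-j\eta_n)}{\xi_n-\eta_n}\,.
\end{equation}
The vector on the left is odd exactly when $i+j$ is odd.

\begin{lemma}\label{lemdio}
For irrational $\kappa$ and $\e>0$ there are infinitely many odd vectors $e$ with
$$-\frac1{4\sqrt2}-\e<\Theta(e)<1.2 ,$$
and their first coordinates are unbounded.
\end{lemma}
\begin{proof}
Write $W_n=\xi_n-\eta_n$ and $e_n^*=2e_{n-1}-e_{n-2}$. By (\ref{Theta}),
$$\Theta(e_{n-1})=-\frac1{W_n},\qquad\Theta(e_n^*)=(2-\eta_n)\left(1-\frac{2-\eta_n}{W_n}\right).$$
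Suppose infinitely many $b_n$ are negative. Then infinitely often $b_n\le-2$ or $b_n<0<b_{n-1}$. For such $n$ we have $W_n<-1$, so $0<\Theta(e_{n-1})<1$.

Now let the $b_n$ be eventually positive, so that $0<\eta_n<1$ for large $n$. If $b_n=2$ infinitely often, then for these $n$ we have $0<\Theta(e_n^*)\le W_n/4<1$. If eventually $b_n\ge3$, then $\xi_n\ge3+2\sqrt2$ and $\limsup\eta_n\le3-2\sqrt2$. Thus $\liminf W_n\ge4\sqrt2$, and we take $e_{n-1}$.

Otherwise $b_{n-1}=1$ and $b_n\ge3$ for infinitely many $n$, and for them $\eta_n>\frac12$. If $W_n\ge4\sqrt2$ we take $e_{n-1}$. If not,
$$0<\Theta(e_n^*)<\frac32\left(1-\frac3{8\sqrt2}\right)<1.2 .$$
\end{proof}

\begin{theorem}
Let $\kappa_*=(128\sqrt2/\pi^2)^{1/3}=2.637...$, which corresponds to $\nu=0.416...$.

\noindent{\rm(i)} For rational $\kappa$ the number of ZGV points is finite if and only if $\kappa$ is a quotient of two odd integers.

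\noindent{\rm(ii)} For every irrational $\kappa\in(\sqrt2,\kappa_*)$ it is infinite.

\noindent{\rm(iii)} The irrational $\kappa$ for which it is finite are dense in $(\kappa_*,\infty)$.

\noindent{\rm(iv)} For almost every $\kappa>\sqrt2$, the number of ZGV points on the branches with cutoff at most $\Omega$ is
$$\left(\frac{16}{\pi^2}\left(\frac1\kappa+\frac1{\kappa^3}\right)+o(1)\right)\ln\Omega,\qquad\Omega\to\infty .$$
\end{theorem}
\begin{proof}
(i) Let $\kappa=b/a$ in lowest terms. If $a+b$ is odd, all odd multiples of $(a,b)$ satisfy (\ref{window}). If $a$ and $b$ are odd, then $|\kappa M-N|\ge1/a$ for every odd vector, and (\ref{window}) has finitely many solutions.

(ii) For $\kappa<\kappa_*$ we have $B>\frac1{4\sqrt2}$ and $A>1.22$, so Lemma \ref{lemdio} applies.

(iii) Keep the digits $b_0,...,b_{n-1}$ of any irrational number and replace all later ones by $3$. This moves the number by at most $2/|M_{n-1}|$, so the resulting $\kappa$ are dense. They have $\xi_n=3+2\sqrt2$.

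Fix this $n$ in (\ref{Theta}). If $M\to\infty$ while $\Theta(e)$ stays bounded, then $i/j\to\xi_n$, and so
$$\Theta(e)=-(1+o(1))\,\frac{i^2-6ij+j^2}{4\sqrt2}\,.$$
For odd $i+j$ the numerator equals $(i+j)^2-8ij\equiv1\pmod8$. Hence every limit point of $\Theta$ is at most $-\frac1{4\sqrt2}$ or at least $\frac7{4\sqrt2}>1.237$. For $\kappa>\kappa_*$ we have $B<\frac1{4\sqrt2}$ and $A<1.23$, so (\ref{AB}) has finitely many solutions.

(iv) We use a theorem of Schmidt \cite{sch}. If $I_1\supset I_2\supset...$ are intervals modulo one with $\sum|I_M|=\infty$, then for almost every $x$ the number of $M\le L$ with $Mx\in I_M$ is asymptotic to $\sum_{M\le L}|I_M|$.

Take $x=(\kappa+1)/2$ and positive rationals $a,b$. For large $M$, an odd vector with $-b<\Theta(M,N)<a$ exists, and is then unique, exactly when
$$Mx\in\left(\frac12-\frac b{2M},\ \frac12+\frac a{2M}\right)\pmod1 .$$
For almost every $\kappa$ the number of such $M\le L$ is therefore asymptotic to $\frac{a+b}2\ln L$, simultaneously for all $a,b$. Now approximate $A$ and $B$ from both sides, and note that the cutoff is $\frac\pi2\kappa M+O(1)$.
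\end{proof}

\begin{remark}
The hypothesis $\nu>0$ enters through (\ref{Pd}), and our proof does not cover $-1<\nu\le0$. In that range two branches of one class can meet on the line $\omega=\sqrt2\,k$. We conjecture that each branch still has at most one ZGV point.
\end{remark}

\end{document}
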